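\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\H{{\mathcal H}}
\def\A{{\mathcal A}}
\def\V{{\mathcal V}}
\def\M{{\mathcal M}}
\def\G{{\mathcal G}}
\def\LL{{\mathcal L}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\title{Modular structure of disconnected regions\\ in conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vacuum modular operator of a union $E$ of disjoint intervals in an arbitrary chiral conformal net. We show that the modular Hamiltonian differs from an explicit first order operator by at most a constant times the lowest weight operator of the M\"obius group. This is an operator inequality on all finite energy vectors. The constant depends only on $E$, and the linear growth in the weight is optimal. We then treat two-dimensional conformal field theories, rational or not, and open regions of the time-zero line with boundary of measure zero. In the scaling limit at any point of the region, the modular group converges strongly to the time translations, with a speed that is the same in every theory.
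\end{abstract}

\section{Introduction}
The vacuum modular group of a wedge consists of boosts \cite{BW}. In a conformal theory, that of a double cone consists of conformal transformations \cite{HL,BGL}. In \cite{L22}, Longo used the second fact to write the modular Hamiltonian of an interval for the massless free field in two spacetime dimensions, and to express the entropy of a wave packet as a weighted integral of its energy density. One would like to know what is left of such formulas when the modular group is not geometric, above all in the presence of interaction.

In a conformal theory, the first such case is a union $B$ of disjoint intervals $(a_k,b_k)$. The answer is known for the free fermion \cite{CH,LMR}, and for the free current on two intervals \cite{ACHP}. In both models the modular Hamiltonian has a non-local part, and a local part given by the energy density with the weight
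\begin{equation}\label{beta}
\beta_B(x)=2\pi\Big(\sum_k\frac1{x-a_k}+\frac1{b_k-x}\Big)^{-1}
=2\pi\Big(\int_{\RR\setminus B}\frac{dy}{(x-y)^2}\Big)^{-1},\qquad x\in B\,.
\end{equation}
Arias, Blanco, Casini and Huerta \cite{ABCH} conjectured that this local part is universal. They proposed to test it by the relative entropy of sharply localised excitations, and they noted the upper and lower bounds given by inclusions of regions. For general chiral theories, Hollands \cite{Ho} reduced the matrix elements of the modular operator between fields to a Riemann--Hilbert problem. Ag\'on, Casini and Martinez \cite[Sect.~4.1]{ACM} recovered \eqref{beta} from his analysis for a probe created by one chiral field. To our knowledge, no estimate identifying the modular Hamiltonian as an operator, and no result identifying the modular group at an interior point, has been available for an interacting theory.

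Our first result concerns any M\"obius covariant local net on the circle and any union $E$ of finitely many intervals with disjoint closures. Let $N$ be the operator equal to $n$ on the subrepresentations of the M\"obius group with lowest weight $n$. Let $f_E$ be the vector field corresponding to $\beta/2\pi$, and $Q(f_E)$ the first order operator by which it acts on $n$-differentials. We prove in Theorem~\ref{main} that
\begin{equation}\label{intro1}
-C_E\,N\ \le\ -\log\Delta_E-2\pi Q(f_E)\ \le\ C_E\,N\,.
\end{equation}
The constant is the same for all nets, and for all algebras between the algebra of $E$ and its dual algebra. Thus, on each conformal family, the modular Hamiltonian is a bounded perturbation of a universal operator. No localisation of the vectors is needed and no limit is taken. The bound is false if $N$ is replaced by $o(N)$ (Proposition~\ref{optimal}).

Our second result concerns the modular group in a two-dimensional conformal field theory, where excitations carry both left and right moving energy. Let $B$ be an open subset of the time-zero line, $\delta_\lambda$ the dilations with centre $x\in B$, and $P$ the Hamiltonian. We prove in Theorem~\ref{scaling} that
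\begin{equation}\label{intro2}
U(\delta_\lambda)^*\,\Delta_B^{i\lambda s}\,U(\delta_\lambda)\ \longrightarrow\ e^{-is\beta_B(x)P}\qquad\text{strongly, as }\lambda\to0\,.
\end{equation}
Rationality is not assumed, and $B$ may have infinitely many components. Fredenhagen \cite{Fr} showed that the modular group of a double cone becomes geometric near its edge; \eqref{intro2} is a statement of this kind at every interior point. It implies the conjecture of \cite{ABCH} for conformal theories, for excitations of arbitrary momentum (Corollary~\ref{temp}).

The proof of \eqref{intro1} draws on several earlier ideas. The uniformising function $z$ comes from \cite{CH,LMR}. Analytic continuation through the complement of $E$ is the starting point of \cite{Ho}. Comparison with standard subspaces determined by the symmetry group is used in \cite{LMo}. The principle that a subharmonic family of norms lies below the interpolation norms goes back to \cite{CS}. The new point is the construction of such a family across the branch points of $z$, with curvature linear in the weight. For \eqref{intro2} we carry an arbitrary excitation into the vacuum sector of the Virasoro subnet, at a negligible cost in modular energy. This step replaces the expansion in a Pimsner--Popa basis \cite{PP} that one would use for a subnet of finite index.

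We do not compute the term of order $N$ in \eqref{intro1}, which is not universal. We give no rate in \eqref{intro2}, and massive theories are not covered.

Section~\ref{basic} sets up the function theory. Section~\ref{powers} contains the main estimate, for small powers of the modular operator. Sections~\ref{hamiltonian} and \ref{twodim} prove \eqref{intro1} and \eqref{intro2}. Three analytic lemmas are placed in the appendixes.

\section{Basic structure}\label{basic}
In this section we realise the domain of the Tomita operator as a space of holomorphic differentials on a slit sphere.

\subsection{Nets of standard subspaces}
For a standard subspace $H$ of a Hilbert space $\H$ we write $S_H=J_H\Delta_H^{1/2}$ for its Tomita operator and $H'$ for its symplectic complement, so $\Delta_{H'}=\Delta_H^{-1}$. If $H_1\subset H_2$, then $S_{H_1}\subset S_{H_2}$ and $\Delta_{H_2}\le\Delta_{H_1}$. Operator inequalities are meant in the sense of forms. We use freely that inversion reverses inequalities between positive operators, and that $\log(1+t)$ and $t^s$, $0\le s\le1$, preserve them.

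Let $U$ be a positive energy unitary representation of the M\"obius group $PSU(1,1)$. A \emph{M\"obius field} is a vector field $m\,\partial_\theta$ on $S^1$ with $m=a_0+a_1\cos\theta+a_2\sin\theta$. Its selfadjoint generator is denoted by $Q(m)$, with $Q(1)=L_0\ge0$. One has $\|Q(m)\xi\|\le C_m\|(1+L_0)\xi\|$, and $Q(m)\ge0$ if $m\ge0$. For an interval $I$, let $f_I$ be the M\"obius field that is positive on $I$ and vanishes at its endpoints with slopes $\pm1$. Let $r_I$ be the reflection exchanging $I$ and $I'$.

We consider a local, $U$-covariant net $I\mapsto H(I)$ of standard subspaces. With $\Delta_I,J_I$ the modular data of $H(I)$, it is known \cite{L08} that
\begin{equation}\label{BWp}
H(I')=H(I)'\,,\qquad-\log\Delta_I=2\pi Q(f_I)\,,\qquad J_{I}J_{\tilde I}=U(r_Ir_{\tilde I})\,.
\end{equation}

A \emph{multi-interval} $E$ is a union of $p$ open intervals $I_1,\dots,I_p$ with disjoint closures. The components $K_1,\dots,K_p$ of $E'=S^1\setminus\bar E$ are its \emph{gaps}. Let $H(E)$ be the closed real span of the $H(I_k)$. A closed real subspace $H$ is \emph{admissible} for $E$ if
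\[
H(E)\subset H\subset H(E')'\,.
\]
Then $H$ is standard and $H'$ is admissible for $E'$.

A M\"obius covariant local net $\A$ of von Neumann algebras with vacuum $\Omega$ gives the net $H(I)=\overline{\A(I)_{\rm sa}\Omega}$. If $\A(E)\subset\M\subset\A(E')'$, then $H=\overline{\M_{\rm sa}\Omega}$ is admissible and $\Delta_H$ is the vacuum modular operator $\Delta_\M$.

\subsection{Bergman spaces}
Write $\H=\H_0\oplus\bigoplus_{n\ge1}\H_n$, where $U$ is trivial on $\H_0$ and is a multiple of the lowest weight $n$ representation on $\H_n$. The \emph{lowest weight operator} $N$ equals $n$ on $\H_n$; note that $N\le L_0$. For $n\ge1$ we identify $\H_n$ with the space of holomorphic $n$-differentials $F(w)\,dw^n$ on the unit disc $\DD$, with values in a multiplicity Hilbert space and with norm
\[
\|F\|^2=c_n\int_\DD|F|^2(1-|w|^2)^{2n-2}d^2w\,,\qquad c_n=\frac{2n-1}\pi\,.
\]
The action is $U(g)F=(g^{-1})^*F$. (The opposite orientation convention amounts to reflecting the circle, which affects none of our statements.) Thus $Q(m)F=vF'+nv'F$, where $v$ is the polynomial equal to $wm$ on $S^1$.

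For a smooth real function $f$ on $S^1$, let $v_f$ be holomorphic in $\DD$ with $v_f(0)=0$, $v_f'(0)\in\RR$ and $\re(\bar wv_f)=f$ on $S^1$. We define a form $Q(f)$, diagonal in $n$ and zero on $\H_0$, by
\[
(F,Q(f)F)=\re\,(F,\ v_fF'+nv_f'F)\,.
\]
For a M\"obius field this agrees with the previous definition, as the two differential operators differ by a skew-symmetric one. If the net has a stress-energy tensor $T$, then $Q(f)$ agrees with $T(f)$ on the M\"obius family of each Virasoro primary; we shall not need this.

Set $d\nu_1=d\theta/2\pi$ on $S^1$, and $d\nu_n=(2n-2)c_n(1-|w|^2)^{2n-3}d^2w$ on $\DD$ for $n\ge2$.

\begin{lemma}\label{toep}
Let $g$ be a Lipschitz function on $\bar\DD$ with boundary value $f$. There is $C$, depending only on $f$ and $g$, such that
\[
\Big|(F,Q(f)F)-\int g\,|F|^2d\nu_n\Big|\le Cn\|F\|^2\,,\qquad F\in\H_n\cap D(L_0^{1/2})\,.
\]
Moreover $\pm Q(f)\le CL_0$, and $Q(f)\ge-CN$ if $f\ge0$.
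\end{lemma}
\begin{proof}
For $F$ smooth on $\bar\DD$, integration by parts gives
\[
(F,Q(f)F)=\int\re(\bar wv_f)|F|^2d\nu_n+(n-1)\big(F,(\re v_f')F\big)\,.
\]
Now $|g-\re(\bar wv_f)|\le C(1-|w|^2)$ and $\int(1-|w|^2)|F|^2d\nu_n=(2n-2)\|F\|^2$, which gives the first bound. The case $f=1$ gives $\int|F|^2d\nu_n=(F,(L_0+n-1)F)$. The other claims follow, choosing $g\ge0$ if $f\ge0$.
\end{proof}

It is convenient to work on the Riemann sphere. We use its height function, its area element and the spherical length of an $n$-differential:
\[
h=\frac{1-|w|^2}{1+|w|^2}\,,\qquad dS=\frac{d^2w}{(1+|w|^2)^2}\,,\qquad|F|_s=(1+|w|^2)^n|F|\,.
\]
Then $\|F\|^2=c_n\int|F|_s^2\,h_+^{2n-2}dS$. Here and below $t_+^0$ is the characteristic function of $t>0$. We write $\nabla_s^2=(1+|w|^2)^2\nabla^2$ for the spherical Laplacian.

\subsection{Geometry of a multi-interval}\label{geom}
Let $R_k$ be a M\"obius map sending $\DD$ to the upper half-plane and the gap $K_k$ to $(-\infty,0)$. Put $R=R_1\cdots R_p=P_1/P_2$, with $P_1,P_2$ polynomials of degree $p$. In $\DD$, $\arg R$ is $\pi$ times the harmonic measure of $E'$. So $R$ maps $\DD$ to the upper half-plane and the exterior to the lower one. It has no critical point on $S^1$, and $R^{-1}[0,\infty]=\bar E$. Hence
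\[
z=\log R:\ \Sigma_E\equiv\hat\CC\setminus\bar E\ \longrightarrow\ \{0<\im z<2\pi\}
\]
is a branched covering of degree $p$. The disc corresponds to $\im z<\pi$ and the gaps to $\im z=\pi$.

We define the smooth function $f_E=R/\partial_\theta R$ on $S^1$. By the Poisson formula,
\begin{equation}\label{fE}
\frac1{f_E(x)}=\int_{E'}\frac{|dy|}{|x-y|^2}\quad(x\in E)\,,\qquad
\frac1{f_E(x)}=-\int_{E}\frac{|dy|}{|x-y|^2}\quad(x\in E')\,.
\end{equation}
So $f_{E'}=-f_E$, and for $p=1$ we recover $f_I$. In an affine coordinate, the vector field $f_E$ is given by the same integrals over subsets of $\RR$.

The function $P_1\bar P_2/(1+|w|^2)^p$ is smooth on the sphere. Its modulus $q$ is comparable to the distance from the endpoints of $E$. Its imaginary part vanishes exactly on $S^1$, to first order, so it equals $kh$ with $k$ smooth and strictly positive. Write its real part as $kb$. Then $b$ is smooth on the sphere, and
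\[
h=\frac qk\sin\im z\,,\qquad b=\frac qk\cos\im z\,,\qquad b|_{S^1}=f_E\,.
\]
For $0\le\tau\le\pi$ we set
\begin{equation}\label{htau}
h_\tau=h\cos\tau-b\sin\tau=\frac qk\,\sin(\im z-\tau)\,.
\end{equation}
On $\Sigma_E$ we have $h_\tau>0$ iff $\tau<\im z<\tau+\pi$. We shall also use the smooth function
\[
j=q^2|z'|_s^2=|P_1'P_2-P_1P_2'|^2/(1+|w|^2)^{2p-2}\,,
\]
and the fact that $\nabla_s^2\log q$ is constant on $\Sigma_E$. All of this applies to $p=1$ too, where $j$ is a positive constant.

\subsection{Continuation through the gaps}
\begin{lemma}\label{one}
Let $I$ be an interval with coordinate $z$, and let $F=\Phi(z)dz^n\in\H_n\cap D(\Delta_I^{1/2})$. Then $\Phi$ extends holomorphically to $0<\im z<2\pi$, and
\[
e^{-\tau Q(f_I)}F=\Phi(z+i\tau)\,dz^n\,,\qquad0\le\tau\le\pi\,.
\]
On each strip $\sigma\le\im z\le2\pi-\sigma$, $|\Phi|$ is bounded by a constant times the graph norm of $F$.
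\end{lemma}
\begin{proof}
In this coordinate $Q(f_I)=-i\partial_z$. For $0<\im Z<\pi$, the function $(e^{i\zeta Q(f_I)}\Phi)(Z)$ is continuous for $0\le\im\zeta\le\pi$ and holomorphic inside. It equals $\Phi(Z+\zeta)$ for real $\zeta$. So it depends only on $Z+\zeta$ and defines the extension. Real translations are unitary, so evaluation at $Z$ is uniformly bounded when $\im Z$ stays in a compact subset of $(0,\pi)$.
\end{proof}

\begin{proposition}\label{ext}
Let $H\subset H(E')'$ be standard and let $\xi=\xi_0+\sum_nF_n\in D(\Delta_H^{1/2})$. Each $F_n$ extends to a holomorphic $n$-differential on $\Sigma_E$, and
\begin{equation}\label{extnorm}
\|\Delta_H^{1/2}\xi\|^2=\|\xi_0\|^2+\sum_nc_n\int_{h<0}|F_n|_s^2\,|h|^{2n-2}dS\,.
\end{equation}
On the set $\sigma\le\im z\le2\pi-\sigma$ we have
\begin{equation}\label{growth}
|F_n|_s\le C_{n,\sigma}\,q^{-n}\big(\|\xi\|+\|\Delta_H^{1/2}\xi\|\big)\,.
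\end{equation}
\end{proposition}
\begin{proof}
Let $I$ be the complement of a gap. Then $H\subset H(I)$, so $S_I\xi=S_H\xi$. By Lemma~\ref{one}, $F_n$ continues through that gap to a differential $F^I$ on the exterior of $\DD$. Moreover $\Delta_I^{1/2}F_n=r_I^*F^I$, where $r_I$ is extended to the holomorphic involution of the sphere that changes $z$ by $i\pi$. This gives \eqref{extnorm}.

If $\tilde I$ is the complement of another gap, then $S_I\xi=S_{\tilde I}\xi$. By \eqref{BWp},
\[
r_I^*F^I=U(r_Ir_{\tilde I})\,\Delta_{\tilde I}^{1/2}F_n=r_I^*r_{\tilde I}^*r_{\tilde I}^*F^{\tilde I}=r_I^*F^{\tilde I}\,.
\]
So all the continuations agree.

Away from the endpoints of $E$, the set in \eqref{growth} is compact in $\Sigma_E$, and Lemma~\ref{one} applies locally. Near an endpoint $e$ of the gap $I'$, the functions $z$ of $E$ and of $I$ differ by a holomorphic function that is real at $e$. So Lemma~\ref{one} applies there as well, and $|z'|_s\le C/q$ gives \eqref{growth}.
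\end{proof}

\section{Powers of the modular operator}\label{powers}
For one interval, $\Delta^{\tau/2\pi}$ is the shift $z\mapsto z+i\tau$. For several intervals this shift is multivalued, but it still yields a lower bound. In this section, $C$ denotes constants that do not depend on $n$, on $\tau$ or on the net.

\subsection{Subharmonic weights}
Fix a multi-interval with $p\ge1$. For $Z$ in the strip $0<\im Z<2\pi$, put
\[
\vartheta(Z)=\sum_{z(w)=Z}|z'(w)|_s^{-2}\,,\qquad\delta(Z)=\min\big\{1,\ \text{distance from $Z$ to the critical values of $z$}\big\}\,.
\]
For $0<\sigma<\pi$, let $\G_\sigma$ be the Green potential of $\vartheta$ in the strip $\sigma<\im Z<\sigma+\pi$. By Lemma~\ref{green}, it is continuous and nonnegative, vanishes on the boundary and satisfies $-\nabla^2\G_\sigma=\vartheta$. On the set $h_\tau>0$ we put $g_\tau=\G_{\im z-\tau}(z)$. The same lemma gives
\begin{equation}\label{gbound}
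0\le g_\tau\le C\tau/\delta(z)\,.
\end{equation}
Let $\omega_\tau^0,\omega_\tau^1$ be the harmonic measure of the point $i\tau$ in the strip $0<\im\zeta<\pi$, restricted to the lower and to the upper boundary line.

\begin{lemma}\label{sub}
Let $\kappa\ge0$ be smooth on the sphere, with $\nabla_s^2\log\kappa$ bounded below as a distribution. There is $A>0$, depending only on $E$ and $\kappa$, with the following property.

Let $H\subset H(E')'$ be standard. Let $\zeta\mapsto\xi_\zeta$ be entire with values in $D(\Delta_H^{1/2})$, and bounded in graph norm for $0\le\im\zeta\le\pi$. Let $F_\zeta$ be its component in $\H_n$, and let $a\in\{2n-2,2n-1\}$, $\mu\ge0$, $0<\tau<\pi$. Then
\begin{multline*}
e^{-\mu\tau}\int|F_{i\tau}|_s^2\,(h_\tau)_+^a\,e^{-Ang_\tau}\kappa j\,dS\ \le\
\int d\omega^0_\tau(t)\int_{h>0}|F_t|_s^2\,h^a\kappa j\,dS\\
+e^{-\mu\pi}\int d\omega^1_\tau(t)\int_{h<0}|F_{t+i\pi}|_s^2\,|h|^a\kappa j\,dS\,.
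\end{multline*}
\end{lemma}
\begin{proof}
Fix $Z$ with $\sigma=\im Z\in(0,\pi)$. For $0\le\im\zeta\le\pi$ define
\[
u_Z(\zeta)=e^{-\mu\im\zeta-An\G_\sigma(Z+\zeta)}\sum_{z(w)=Z+\zeta}|F_\zeta(w)|_s^2\,\Big(\frac{q\sin\sigma}k\Big)^a\kappa\,q^2\,,
\]
where the points $w$ are counted with multiplicity. This function is continuous. It is bounded by \eqref{growth}, since $a+2\ge2n$.

Where $Z+\zeta$ is not a critical value, the points $w$ are $p$ holomorphic functions of $\zeta$. Along each of them $\log|F_\zeta(w)|_s$ is subharmonic. If $A$ is large, then $\nabla_s^2\log(q^{a+2}k^{-a}\kappa)\ge-An$ on $\Sigma_E$. So the Laplacian in $\zeta$ of $\log(q^{a+2}k^{-a}\kappa)$ is at least
\[
-An\,|z'(w)|_s^{-2}\ \ge\ -An\,\vartheta(Z+\zeta)\,.
\]
The term $-An\G_\sigma$ compensates for this. Hence every summand of $u_Z$ has a subharmonic logarithm. So $u_Z$ is subharmonic off a finite set and, being continuous, in the whole strip. Therefore
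\[
u_Z(i\tau)\le\int u_Z(t)\,d\omega_\tau^0(t)+\int u_Z(t+i\pi)\,d\omega^1_\tau(t)\,.
\]
Integrate over $0<\im Z<\pi$ and change variable from $Z$ to $w$. The Jacobian is $|z'|_s^2=j/q^2$. By \eqref{htau}, the factor $q\sin\sigma/k$ becomes $h_\tau$, $h$ and $|h|$ in the three terms. Since $\G_\sigma$ vanishes on the boundary, we obtain the statement.
\end{proof}

\subsection{The main estimate}
The Jacobian $j$ vanishes at the critical points of $z$, so Lemma~\ref{sub} alone cannot reproduce the norm of $\H_n$. We recover the missing part by applying the lemma a second time, to a single interval.

\begin{theorem}\label{key}
Let $E$ be a multi-interval with $p\ge2$. There are $A,\tau_0>0$, depending only on $E$, such that for every net, every admissible $H$ and every $\xi=\xi_0+\sum_nF_n\in D(\Delta_H^{1/2})$,
\begin{equation}\label{keyineq}
\|\Delta_H^{\tau/2\pi}\xi\|^2\ \ge\ \|\xi_0\|^2+\sum_{n\ge1}e^{-An\tau}c_n\int|F_n|_s^2\,(h_\tau)_+^{2n-2}dS\,,\qquad0\le\tau\le\tau_0\,.
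\end{equation}
Equality holds at $\tau=0$.
\end{theorem}
\begin{proof}
\emph{A partition of unity.} Let $c$ run over the critical values of $R|_\DD$ and put
\[
\Theta=\prod_c\frac{R-c}{R-\bar c}\,.
\]
This is a non-constant finite Blaschke product. At a critical point of $R$ in $\DD$, it vanishes to higher order than $R'$. So, near $\bar\DD$, the function $|\Theta|^2/j$ is $(1+|w|^2)^{2p-2}$ times the squared modulus of a holomorphic function without zeros on $S^1$. Extend it from $\bar\DD$ to a smooth function $\kappa$ on the sphere, positive outside $\DD$. Then Lemma~\ref{sub} applies to $\kappa$. Put $\rho_1=\kappa j$.

The function $(1-|\Theta|^2)/h$ is smooth and strictly positive on $\bar\DD$. Extend it to a smooth, strictly positive function $\rho_2$ on the sphere. Then
\begin{equation}\label{partition}
\rho_1+\rho_2h=1\qquad\text{on }\bar\DD\,.
\end{equation}
We mark with a tilde the objects associated with the single interval $K_1'\supset E$. Lemma~\ref{sub} applies to this interval with $\tilde\kappa=\rho_2/\tilde j$.

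\emph{Interpolation.} Suppose first that $\xi$ has compact spectral support for $\log\Delta_H$, and set $\xi_\zeta=\Delta_H^{(\tau+i\zeta)/2\pi}\xi$. Then $\xi_{i\tau}=\xi$, and for real $t$
\[
\|\xi_t\|=\|\Delta_H^{1/2}\xi_{t+i\pi}\|=\|\Delta_H^{\tau/2\pi}\xi\|\,.
\]
Write $a=2n-2$ and choose $\mu\ge0$ with $e^{\mu\pi}\ge\sup(\rho_1+\rho_2)$. Apply Lemma~\ref{sub} to $E$ with exponent $a$, and to $K_1'$ with exponent $a+1$. Add the two inequalities, multiply by $c_n$ and sum over $n$. Add also the Poisson inequality for the subharmonic function $\|(\xi_\zeta)_0\|^2$.

On the lower line the terms add up to $\|\xi_t\|^2$, by \eqref{partition}. On the upper line they add up to at most $\|\Delta_H^{1/2}\xi_{t+i\pi}\|^2$, by \eqref{extnorm}. So
\begin{gather}
\|\Delta_H^{\tau/2\pi}\xi\|^2\ge\|\xi_0\|^2+e^{-\mu\tau}\sum_nc_n\int|F_n|_s^2\,(w_1+w_2)\,dS\,,\label{twow}\\
w_1=\rho_1(h_\tau)_+^ae^{-Ang_\tau}\,,\qquad w_2=\rho_2(\tilde h_\tau)_+^{a+1}e^{-An\tilde g_\tau}\,.\nonumber
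\end{gather}
Spectral cutoffs of any $\xi\in D(\Delta_H^{1/2})$ converge in graph norm, hence pointwise on $\Sigma_E$. By Fatou's lemma, \eqref{twow} holds for all such $\xi$.

\emph{The weights.} It remains to show that $w_1+w_2\ge e^{-Cn\tau}h_\tau^a$ wherever $h_\tau>0$. Take $\tau_0$ so small that the critical values of $z$ coming from the exterior of $\DD$ have imaginary part at least $\pi+2\tau_0$. Since $\Theta$ vanishes on the whole fibre over each of the other critical values, $\rho_1\le C\delta(z)$ where $h_\tau>0$. By \eqref{gbound},
\[
w_1\ge h_\tau^a\,(\rho_1-Cn\tau)\,.
\]
Next, $\tilde z$ has no critical values, so $\tilde g_\tau\le C\tau$. Also $h_\tau$ and $\tilde h_\tau$ differ from $h$ by at most $C\tau$. The convexity of $t_+^{a+1}$ gives
\[
(\tilde h_\tau)_+^{a+1}\ge h_\tau^{a+1}+(a+1)h_\tau^a(\tilde h_\tau-h_\tau)\ge h_\tau^a\,(h-Cn\tau)\,.
\]
Finally $\rho_1+\rho_2h\ge1-C\tau$ where $h_\tau>0$, by \eqref{partition} and smoothness. Altogether, for some $C_1$,
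\[
w_1+w_2\ge e^{-Cn\tau}(1-C_1n\tau)\,h_\tau^a\,.
\]
This suffices if $C_1n\tau\le1/2$.

If $C_1n\tau>1/2$, any fixed positive constant is at least $e^{-Cn\tau}$. Fix a small $h_0>0$ and decrease $\tau_0$ accordingly. Where $h\le h_0$, we have $\rho_1\ge1/2$, so $\delta(z)$ is bounded below and $w_1\ge\frac12e^{-Cn\tau}h_\tau^a$. Where $h\ge h_0$, we have $\tilde h_\tau\ge e^{-C\tau}h_\tau\ge h_0/2$, so $w_2\ge C^{-1}e^{-Cn\tau}h_\tau^a$. Enlarging $A$ completes the proof.
\end{proof}

\subsection{Comparison with M\"obius generators}
\begin{proposition}\label{mob}
Let $p\ge2$, $x\in E\cup E'$ and $0<\varepsilon<|f_E(x)|$. There are $s_0,C>0$ and M\"obius fields
\[
m_\pm(\theta)=f_E(x)\pm\varepsilon\pm C\big(1-\cos(\theta-x)\big)
\]
such that, for every net and every admissible $H$,
\[
e^{-Cs}e^{-2\pi sQ(m_+)}\ \le\ \Delta_H^s\ \le\ e^{Cs}e^{-2\pi sQ(m_-)}\,,\qquad0\le s\le s_0\,.
\]
\end{proposition}
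\begin{proof}
The second inequality follows from the first one for $H'$ and $E'$, by inversion. To prove the first, let $x$ be the point $w=1$, and let $X=2\re w/(1+|w|^2)$. The function $1-X$ is comparable to the squared spherical distance from $x$. Since $b+Ah$ is Lipschitz and equals $f_E(x)$ at $x$, for large $C$ we have
\begin{equation}\label{bm}
b_m\equiv f_E(x)+\varepsilon+C(1-X)\ \ge\ b+Ah+\varepsilon/2
\end{equation}
on the sphere. Let $m=m_+=b_m|_{S^1}$, so $m>f_E$. We claim that, for $\xi\in D(\Delta_H^{1/2})$ and small $\tau$,
\begin{equation}\label{mobnorm}
\|e^{-\tau Q(m)}F_n\|^2=c_n\int|F_n|_s^2\,(\ell_\tau)_+^{2n-2}dS\,,\qquad\ell_\tau=h-\tau b_m+O(\tau^2)\,,
\end{equation}
with $\ell_\tau$ independent of $n$.

If $f_E(x)>0$, then $m>0$, so $m$ is M\"obius conjugate to a constant $\mu$. We have $e^{-\tau L_0}F=e^{-n\tau}F(e^{-\tau}w)$. A change of variable and M\"obius covariance give \eqref{mobnorm} with $\ell_\tau=h\cosh\mu\tau-b_m\mu^{-1}\sinh\mu\tau$.

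If $f_E(x)<0$, then $m=\mu f_I$ for some $\mu>0$ and some interval $I$. Since $m>f_E$, the complement of $I$ lies in a gap of $E$, so $H\subset H(I)$. Lemma~\ref{one} gives \eqref{mobnorm} with $\ell_\tau=h\cos\mu\tau-b_m\mu^{-1}\sin\mu\tau$.

By \eqref{bm}, $\ell_\tau\le e^{-A\tau}h_\tau$ for small $\tau$. As $2n-2\ge n-1$, this gives
\[
(\ell_\tau)_+^{2n-2}\le e^{A\tau}e^{-An\tau}(h_\tau)_+^{2n-2}\,.
\]
Theorem~\ref{key} now yields $\|e^{-\tau Q(m)}\xi\|^2\le e^{A\tau}\|\Delta_H^{\tau/2\pi}\xi\|^2$ on a core of $\Delta_H^{\tau/2\pi}$. Take $s=\tau/\pi$ and enlarge $C$.
\end{proof}

\section{The modular Hamiltonian of a multi-interval}\label{hamiltonian}
We now differentiate the main estimate at $\tau=0$.

\subsection{The operator inequality}
\begin{theorem}\label{main}
For every multi-interval $E$ there is a constant $C_E$ with the following property. For every local M\"obius covariant net of standard subspaces and every $H$ admissible for $E$, the form domain of $\log\Delta_H$ contains $D(L_0^{1/2})$, and
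\[
\big|\,(\xi,\log\Delta_H\,\xi)+2\pi(\xi,Q(f_E)\xi)\,\big|\ \le\ C_E\,(\xi,N\xi)\,,\qquad\xi\in D(L_0^{1/2})\,.
\]
In particular this holds for $\Delta_\M$, if $\A$ is a M\"obius covariant local net of von Neumann algebras and $\A(E)\subset\M\subset\A(E')'$.
\end{theorem}
\begin{proof}
For $p=1$ this is \eqref{BWp}, so let $p\ge2$. Since $H(I_1)\subset H$ and $H(K_1)\subset H'$,
\begin{equation}\label{formb}
|\log\Delta_H|\le\log(1+\Delta_{I_1})+\log(1+\Delta_{K_1})\le C(1+L_0)\,.
\end{equation}
So all the forms in the statement are continuous on $D(L_0^{1/2})$. As $\log\Delta_{H'}=-\log\Delta_H$ and $f_{E'}=-f_E$, it suffices to prove
\begin{equation}\label{lower}
(\xi,\log\Delta_H\,\xi)\ge-2\pi(\xi,Q(f_E)\xi)-C(\xi,N\xi)
\end{equation}
on a dense subspace of $D(L_0^{1/2})$.

Choose an interval $I_0$ with $\bar I_0\subset I_1$. We use the smooth vectors $\xi\in D(\Delta_{I_0}^{1/2})$ with finitely many nonzero components $F_n$. They are dense in $D(L_0^{1/2})$. Indeed, let $\chi$ be a smooth function supported near the identity of the M\"obius group, and let $I\Subset I_0$. Then $U(\chi)$ maps $\H$ boundedly into $D(L_0)$, and maps the dense space $D(\Delta_I^{1/2})$ to smooth vectors in $D(\Delta_{I_0}^{1/2})$. Now let $\chi$ tend to the point mass at the identity, and truncate in $n$.

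Such a $\xi$ lies in $D(\Delta_H^{1/2})$. Each $F_n$ is smooth on $\bar\DD$ and, by Lemma~\ref{one}, holomorphic near $\overline{E'}$. So it is bounded and continuous on a fixed set containing $\bar\DD$ and all the regions $h_\tau>0$ with $\tau$ small. Therefore
\[
\frac d{d\tau}\Big|_{0^+}c_n\int|F_n|_s^2\,(h_\tau)_+^{2n-2}dS=-\int(1+|w|^2)\,b\,|F_n|^2d\nu_n\,.
\]
For $n\ge2$ this follows by dominated convergence. For $n=1$ it is the variation of the domain $h>b\tan\tau$, computed with $dS=\frac14|dh\,d\theta|$. By Lemma~\ref{toep}, the right-hand side differs from $-2(F_n,Q(f_E)F_n)$ by at most $Cn\|F_n\|^2$.

The derivative of the left-hand side of \eqref{keyineq} at $0^+$ is $\pi^{-1}(\xi,\log\Delta_H\,\xi)$. The two sides of \eqref{keyineq} agree at $\tau=0$, so \eqref{lower} follows.
\end{proof}

On the one-particle space of the $U(1)$-current we have $N=1$. So there the modular Hamiltonian of any multi-interval is a bounded perturbation of $2\pi Q(f_E)$. Up to this bounded term, the interval formula of \cite{L22} extends to multi-intervals. Passing to the Weyl algebra shows that the error in Theorem~\ref{main} has the right order.

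\begin{proposition}\label{optimal}
Let $\A$ be the $U(1)$-current net, $p\ge2$, and $\phi(n)=o(n)$. There is no form $Q$ on $D(L_0^{1/2})$ such that $\pm(\log\Delta_\M+Q)\le\phi(N)$ for both $\M=\A(E)$ and $\M=\A(E')'$.
\end{proposition}
\begin{proof}
The two algebras are the second quantisations of the one-particle subspaces $H_1=H(E)$ and $H_2=H(E')'$. These subspaces are different. Indeed, a smooth function that is constant on each gap lies in $H_2$, one that is constant on each $I_k$ lies in $H_1'$, and two such functions can have nonzero symplectic product.

Suppose $Q$ exists. Let $\Phi$ be a one-particle unit vector of finite energy, and evaluate on $\Phi^{\otimes l}$. Since $N\le L_0$, for every $\varepsilon>0$
\[
l\,\big|(\Phi,\log\Delta_{H_1}\Phi)-(\Phi,\log\Delta_{H_2}\Phi)\big|\le\varepsilon\,l\,(\Phi,L_0\Phi)+C_\varepsilon\,.
\]
So the two expectation values are equal. Their difference is
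\[
\int_0^\infty\big(\Phi,[(\Delta_{H_2}+t)^{-1}-(\Delta_{H_1}+t)^{-1}]\Phi\big)\,dt\,,
\]
and the integrand is nonnegative. Hence $\Delta_{H_1}=\Delta_{H_2}$. Then $S_{H_1}\subset S_{H_2}$ have the same domain, so $H_1=H_2$, a contradiction.
\end{proof}

\subsection{Entropy of localised excitations}
Let $\omega$ be the vacuum state, $u\in\M$ a unitary and $\omega_u=(u\Omega,\cdot\,u\Omega)$. Araki's relative entropy on $\M$ is given by \cite{Ar,L19}
\begin{equation}\label{araki}
S_\M(\omega_u\|\omega)=-(u\Omega,\log\Delta_\M\,u\Omega)\,.
\end{equation}
Because the error in Theorem~\ref{main} is linear in $N$, we get an estimate that is uniform in the theory and in the excitation, however large its energy.

\begin{corollary}
Let $\A(E)\subset\M\subset\A(E')'$, and let $I\subset E$ be an interval with midpoint $x$ and length $2\alpha\le\pi$. If $u\in\A(I)$ is a unitary with $\mathcal E=(u\Omega,L_0u\Omega)<\infty$, then
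\[
\big|S_\M(\omega_u\|\omega)-2\pi f_E(x)\,\mathcal E\big|\le C\alpha\,\mathcal E\,,
\]
where $C$ depends only on $E$.
\end{corollary}
\begin{proof}
Take $x$ at $\theta=0$ and write $\langle\cdot\rangle$ for expectation values in $u\Omega$. Let $P_\pm=\frac12Q(1\pm\cos\theta)$. Positivity of the relative entropy on $\A(I)$ gives $\langle Q(\cos\theta-\cos\alpha)\rangle\ge0$, so $\langle P_-\rangle\le\alpha^2\mathcal E/4$.

The operator $\alpha P_++\alpha^{-1}P_-$ is conjugate to $L_0$ under a dilation, so it dominates $N$. It also dominates $\pm Q(\sin\theta)$. Hence $\langle N\rangle$ and $|\langle Q(\sin\theta)\rangle|$ are at most $2\alpha\mathcal E$.

Write $f_E=f_E(0)+f_E'(0)\sin\theta+r$, with $|r|\le C(1-\cos\theta)$. By Lemma~\ref{toep}, $\pm Q(r)\le C(P_-+N)$. The claim follows from Theorem~\ref{main} and \eqref{araki}.
\end{proof}

\section{The modular group in two-dimensional CFT}\label{twodim}
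In a non-chiral theory, left and right moving coordinates cannot be continued independently through different gaps. So the argument of Section~\ref{powers} does not apply directly. We shall use the stress-energy tensor to reduce to the chiral case.

\subsection{The scaling limit}
Let $\A$ be a local, diffeomorphism covariant net on the Minkowski plane, in the vacuum representation on $\H$. We use the following standard facts \cite{BGL}, \cite[Sect.~2]{KL}.
\begin{itemize}
\item[$a)$] The M\"obius groups of the two light rays have generators $Q_L(m)$ and $Q_R(m)$, which are bounded relative to $L_0\equiv Q_L(1)+Q_R(1)\ge0$. The vacuum $\Omega$ is cyclic and separating for the algebra of each double cone $O$. The modular group of $\A(O)$ is a one-parameter group of M\"obius transformations.
\item[$b)$] If a conformal diffeomorphism $\gamma$ is the identity on $O$, then $U(\gamma)$ commutes with $\A(O)$.
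\item[$c)$] The diffeomorphisms supported in the light ray projections of $O$ generate a subalgebra $\V(O)\subset\A(O)$. On $\H_\V=\overline{\V(O)\Omega}$, the subnet $\V$ is the tensor product of two chiral Virasoro nets in their vacuum representations.
\end{itemize}

For an open subset $B$ of the time-zero line, $\A(B)$ is generated by the double cones with base in $B$. Put $B'=\RR\setminus\bar B$. We define $\beta_B(x)$ by the integral in \eqref{beta} for $x\in B$, and by $\beta_B(x)=-2\pi\big(\int_B(x-y)^{-2}dy\big)^{-1}$ for $x\in B'$. If $\partial B$ has measure zero, then $\beta_{B'}=-\beta_B$.

\begin{theorem}\label{scaling}
Let $B\subset\RR$ be open, with $B$ and $B'$ non-empty and $\partial B$ of measure zero. Let $\A(B)\subset\M\subset\A(B')'$. Let $x\in B\cup B'$, and let $\delta_\lambda$ be the dilation by $\lambda$ with centre $x$. Then, for every $s\in\RR$,
\[
\lim_{\lambda\to0}\,U(\delta_\lambda)^*\,\Delta_\M^{i\lambda s}\,U(\delta_\lambda)=e^{-is\beta_B(x)P}
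\]
in the strong operator topology, where $P$ is the generator of the time translations.
\end{theorem}

We take $x=0$ and compactify each light ray by $y=2\tan(\theta/2)$. We write $\LL=-\log\Delta_\M$ and $\xi_\lambda=U(\delta_\lambda)\xi$.

Fix a union $B_0$ of finitely many, and at least two, bounded intervals with disjoint closures contained in $B$. If $0\in B$, we require $0\in B_0$. Choose an interval $I_*\subset B\setminus\bar B_0$ with $0\notin\bar I_*$, and let $O_*$ be its double cone. Let $O_r$ be the double cone with base $(-r,r)$, and fix $r$ so small that $[-4r,4r]$ does not meet $\bar I_*$. Let $\Delta_0$ be the vacuum modular operator of $\V(B_0)$ on $\H_\V$.

\subsection{Transfer to the Virasoro vacuum sector}
The idea is to compensate the charge of $\xi_\lambda$ by an operator localised in $O_*$, whose energy is small compared with $1/\lambda$.

\begin{proposition}\label{transfer}
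Let $\xi=u\Omega$, where $u\in\A(O_r)$ and $[L_0,u]$ is bounded. For small $\lambda$ there are a Hilbert space $\mathcal K$, a unit vector $e\in\mathcal K$, an isometry $W:\H_\V\to\H\otimes\mathcal K$ and a vector $\zeta_\lambda\in\H_\V$ such that, as $\lambda\to0$:
\begin{itemize}
\item[$(i)$] $\|W\zeta_\lambda-\xi_\lambda\otimes e\|\to0$;
\item[$(ii)$] $\|(\Delta_\M^{1/2}\otimes1)W\zeta\|\le\exp(C\lambda^{-1/3})\,\|\Delta_0^{1/2}\zeta\|$ for all $\zeta\in D(\Delta_0^{1/2})$;
\item[$(iii)$] $(\zeta_\lambda,e^{is\lambda G}\zeta_\lambda)-(\xi_\lambda,e^{is\lambda G}\xi_\lambda)\to0$ for every $s\in\RR$ and every M\"obius generator $G$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $t=\log(1/\lambda)$ and $\Lambda=\lambda^{-1/6}$.

\emph{Separating the high energy part.} By Lemma~\ref{squeeze}, applied to both light rays, there is a conformal diffeomorphism supported in $O_{3r}$ and equal to $\delta_\lambda$ on $O_r$, whose unitary $v\in\V(O_{3r})$ satisfies $\|L_0v^*\Omega\|\le Ct^2$. By $b)$, $U(\delta_\lambda)uU(\delta_\lambda)^*=vuv^*$. So
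\begin{equation}\label{eta}
\xi_\lambda=v\eta\,,\qquad\eta=uv^*\Omega\,,\qquad\|(1+L_0)\eta\|\le Ct^2\,.
\end{equation}

\emph{Creating $\eta$ from a distance.} Let $O_1$ be a double cone with closure in $O_*$, and let $\Delta_1,J_1$ be the modular data of $\A(O_1)$. The operator $uv^*$ belongs to $\A(O_1)'$, and so does
\[
y_\Lambda=\frac\Lambda{\sqrt\pi}\int e^{-\Lambda^2s^2}\Delta_1^{is}\,uv^*\,\Delta_1^{-is}\,ds\,.
\]
This element is entire for the modular group. By Tomita's theorem, $a=J_1\Delta_1^{-1/2}y_\Lambda^*\Delta_1^{1/2}J_1$ belongs to $\A(O_1)$ and $a\Omega=y_\Lambda\Omega$. By $a)$ and \eqref{eta},
\begin{equation}\label{abound}
\|a\|\le e^{\Lambda^2/4}\|u\|\,,\qquad\|a\Omega-\eta\|\le Ct^2/\Lambda\,.
\end{equation}

\emph{The isometry.} Fix $\alpha_0>0$ such that $a_\alpha=e^{i\alpha L_0}ae^{-i\alpha L_0}\in\A(O_*)$ for $|\alpha|\le\alpha_0$. Let $\varphi(\alpha)$ be the probability density proportional to $(e^{-\Lambda^3|\alpha|}-e^{-\Lambda^3\alpha_0})_+$. With $e_\V$ the projection onto $\H_\V$, define on $\H_\V$
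\[
X=\Lambda^{-1}+\int\varphi(\alpha)\,e_\V\,a_\alpha^*a_\alpha\big|_{\H_\V}\,d\alpha\,,\qquad Y=X^{1/2}\,.
\]
By $b)$, $X$ commutes with the diffeomorphisms that are trivial on $O_*$. By Haag duality for the two Virasoro nets, $X$ is the restriction of an element of $\V(O_*)$. Restriction to $\H_\V$ is faithful on $\V(O_*)$, so we may regard $Y$ and $Y^{-1}$ as elements of $\V(O_*)\subset\M$.

Let $\mathcal K=\CC\oplus L^2(\varphi\,d\alpha)$ and $e=0\oplus1$, and define
\[
W\zeta=\Lambda^{-1/2}Y^{-1}\zeta\ \oplus\ \big(\alpha\mapsto a_\alpha Y^{-1}\zeta\big)\,,\qquad\zeta_\lambda=vY\Omega\,.
\]
The definition of $X$ makes $W$ isometric. Also $Wy=(y\otimes1)W$ for $y\in\V(O_{4r})$. Since $a_\alpha\Omega=e^{i\alpha L_0}a\Omega$, we get from \eqref{eta} and \eqref{abound} that
\begin{equation}\label{WY}
\|WY\Omega-\eta\otimes e\|\le\Lambda^{-1/2}+Ct^2/\Lambda\to0\,.
\end{equation}
Applying $v\otimes1$ gives $(i)$.

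Let $y\in\V(B_0)$. Every component of $Wy\Omega$ has the form $cy\Omega$, where $c\in\A(O_*)\subset\M$ commutes with $y$ and $\|c\|\le e^{C\Lambda^2}$. Hence
\[
\|\Delta_\M^{1/2}cy\Omega\|=\|c^*y^*\Omega\|\le e^{C\Lambda^2}\|\Delta_0^{1/2}y\Omega\|\,.
\]
As $\V(B_0)\Omega$ is a core for $\Delta_0^{1/2}$, this proves $(ii)$.

\emph{The energy of $Y\Omega$.} The orbit of $X$ under $e^{i\alpha L_0}$ is norm differentiable. Its derivative $\dot X$ is obtained from the integral defining $X$ by replacing $\varphi$ with $-\varphi'$. On $[-\alpha_0,\alpha_0]$ we have $|\varphi'|\le\Lambda^3\varphi+C\Lambda^6e^{-\Lambda^3\alpha_0}$. So, by \eqref{abound} and for small $\lambda$,
\[
\pm\dot X\le\Lambda^3(X-\Lambda^{-1})+C\Lambda^6e^{-\Lambda^3\alpha_0+\Lambda^2/2}\le\Lambda^3X\,.
\]
Moreover $\Lambda^{-1}\le X\le e^{C\Lambda^2}$, and $\|Y\Omega\|$ is bounded by \eqref{WY}. Lemma~\ref{sqrt} gives
\[
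\|L_0Y\Omega\|=\|\dot Y\Omega\|\le C\Lambda^5=o(1/\lambda)\,.
\]
Thus $e^{is\lambda G}-1$ tends to zero on $Y\Omega$, and by \eqref{eta} also on $\eta$. For small $\lambda$, the operator $y=v^*e^{is\lambda G}ve^{-is\lambda G}$ belongs to $\V(O_{4r})$. Using \eqref{WY} in the middle step,
\[
(\zeta_\lambda,e^{is\lambda G}\zeta_\lambda)=(Y\Omega,yY\Omega)+o(1)=(\eta,y\eta)+o(1)=(\xi_\lambda,e^{is\lambda G}\xi_\lambda)+o(1)\,.
\]
This is $(iii)$.
\end{proof}

\subsection{Proof of Theorem \ref{scaling}}
Write $\mathbf 1(\cdot)$ for spectral projections, and fix $c\in\RR$ and a small $\varepsilon>0$.

The operator $\Delta_0$ is the tensor product of the modular operators of two chiral multi-intervals, namely $B_0$ and $-B_0$. By \eqref{fE}, both functions $f_E$ take the value $\beta_{B_0}(0)/2\pi$ at the origin. Apply the upper bound of Proposition~\ref{mob} to each factor. We obtain $s\in(0,1)$ and $G=2\pi(Q_L(m_L)+Q_R(m_R))$ such that
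\[
\Delta_0^s\le Ce^{-sG}\,,\qquad2\pi m_L(0)=2\pi m_R(0)=\beta_0\equiv\beta_{B_0}(0)-2\pi\varepsilon\,.
\]
Let $\xi$ be as in Proposition~\ref{transfer}. Since $W$ is isometric, $(ii)$ and the Heinz inequality give
\[
\|(\Delta_\M^{s/2}\otimes1)W\zeta\|\le C\exp(C\lambda^{-1/3})\,\|e^{-sG/2}\zeta\|\,,\qquad\zeta\in\H_\V\cap D(e^{-sG/2})\,.
\]
Take $\zeta=\mathbf 1(\lambda G>c+\varepsilon)\zeta_\lambda$. On the range of $\mathbf 1(\lambda\LL\le c)$ we have $\Delta_\M\ge e^{-c/\lambda}$. Therefore
\[
\|(\mathbf 1(\lambda\LL\le c)\otimes1)W\zeta\|\le C\exp\big(C\lambda^{-1/3}-s\varepsilon/2\lambda\big)\to0\,.
\]
Together with $(i)$, this gives
\[
\limsup_{\lambda\to0}\|\mathbf 1(\lambda\LL\le c)\xi_\lambda\|\le\limsup_{\lambda\to0}\|\mathbf 1(\lambda G\le c+\varepsilon)\zeta_\lambda\|\,.
\]

Now $U(\delta_\lambda)^*\lambda G\,U(\delta_\lambda)\to\beta_0P$ on $D(L_0)$, which is a core for $P$. So the corresponding unitary groups converge strongly. By $(iii)$ and L\'evy's continuity theorem, the spectral measure of $\lambda G$ in $\zeta_\lambda$ converges weakly to that of $\beta_0P$ in $\xi$. Hence
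\[
\limsup_{\lambda\to0}\|\mathbf 1(\lambda\LL\le c)\xi_\lambda\|\le\|\mathbf 1(\beta_0P\le c+\varepsilon)\xi\|\,.
\]
The vectors allowed in Proposition~\ref{transfer} are dense, by the Reeh--Schlieder property and smoothing with $e^{i\alpha L_0}$. So this inequality holds for every $\xi\in\H$. Let $\varepsilon\to0$ and let $B_0$ exhaust $B$, so that $\beta_0\to\beta_B(0)$. We get
\[
\limsup_{\lambda\to0}\|\mathbf 1(\lambda\LL\le c)\xi_\lambda\|\le\|\mathbf 1(\beta_B(0)P\le c)\xi\|\,.
\]

The same argument applies to $\M'$ and $B'$, for which $\LL$ and $\beta_B$ change sign. It gives the last inequality with $\ge c$ in place of $\le c$. So, for every $\xi$, the spectral measure of $\lambda\LL$ in $\xi_\lambda$ converges weakly to that of $\beta_B(0)P$ in $\xi$. By polarisation the unitaries in the statement converge weakly. The limit is unitary, so they converge strongly. \qed

\subsection{Local temperature}
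\begin{corollary}\label{temp}
In the setting of Theorem~\ref{scaling}, let $x\in B$. Let $u$ be a unitary localised in a double cone, with $u\Omega\in D(L_0^{1/2})$ and $(u\Omega,Pu\Omega)>0$. Put $u_\lambda=U(\delta_\lambda)uU(\delta_\lambda)^*$. Then
\[
\lim_{\lambda\to0}\ \frac{S_\M(\omega_{u_\lambda}\|\omega)}{(u_\lambda\Omega,P\,u_\lambda\Omega)}=\beta_B(x)\,.
\]
\end{corollary}
\begin{proof}
For small $\lambda$ we have $u_\lambda\in\M$. By \eqref{araki}, it suffices to show that $\lambda(\xi_\lambda,\LL\xi_\lambda)\to\beta_B(x)(\xi,P\xi)$ for $\xi\in D(L_0^{1/2})$. As in \eqref{formb}, $|\LL|\le C(1+L_0)$. Also $\lambda U(\delta_\lambda)^*(1+L_0)U(\delta_\lambda)\le1+L_0$ for $\lambda\le1$. So we may assume $\xi\in D(L_0)$.

Let $O$ be a double cone with base in $B'$. Then $\Delta_\M^{-1}\le\Delta_O$, so
\[
(\lambda\LL-c)_+\le\lambda\log(1+e^{-c/\lambda}\Delta_O)\le(\lambda\log\Delta_O-c)_++\lambda\log2\,.
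\]
By $a)$, $\|\lambda\log\Delta_O\,\xi_\lambda\|$ is bounded as $\lambda\to0$. So the upper tails of $\lambda\LL$ in $\xi_\lambda$ are uniformly integrable in the limit $\lambda\to0$. The lower tails are treated in the same way, with a double cone based in $B$. The weak convergence of the spectral measures then gives the convergence of their means.
\end{proof}

\section{Appendixes}
\subsection{Green potentials}
\begin{lemma}\label{green}
The potential $\G_\sigma$ of Section~\ref{powers} is continuous and nonnegative on the closed strip, and vanishes on its boundary. It satisfies $-\nabla^2\G_\sigma=\vartheta$ and
\[
\G_\sigma(Z)\le C\,(\im Z-\sigma)/\delta(Z)\,,
\]
with $C$ independent of $\sigma$.
\end{lemma}
\begin{proof}
The integral of $\vartheta$ is the area $\pi$ of the sphere. The map $z$ has local degree at most $p$, and $|z'|_s\to\infty$ at the endpoints of $E$. So $\vartheta\le C\delta^{-2+2/p}$. Hence $\vartheta\in L^1\cap L^r$ for some $r>1$, which gives all the claims except the estimate.

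Let $\tau=\im Z-\sigma$. The Green function of the strip is bounded by that of the half-plane, which is at most
\[
\frac1{2\pi}\log\Big(1+\frac{2\tau}{|Z-Z'|}\Big)\le\frac\tau{\pi|Z-Z'|}\,.
\]
On the disc $|Z'-Z|<\delta(Z)/2$ we have $\vartheta\le C\delta(Z)^{-2}$, so this disc contributes at most $C\tau/\delta(Z)$. Its complement contributes at most $2\tau/\delta(Z)$.
\end{proof}

\subsection{Derivative of a square root}
\begin{lemma}\label{sqrt}
Let $X(\alpha)$ be a norm differentiable family of bounded, invertible positive operators, and let $Y=X^{1/2}$. Suppose that $\epsilon\le X\le M$ and $\pm\dot X\le\Gamma X$ at some point. Then, at that point,
\[
\|\dot YY^{-1}\|\le\Gamma\big(2+\log(1+M/\epsilon)\big)\,.
\]
\end{lemma}
\begin{proof}
Write $\dot X=YZY$ with $\|Z\|\le\Gamma$. Differentiating the resolvent formula for the square root gives
\[
\dot YY^{-1}=\frac1\pi\int_0^\infty s^{1/2}Y(X+s)^{-1}\,Z\,(X+s)^{-1}ds\,.
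\]
Now use $\|s^{1/2}Y(X+s)^{-1}\|\le\min\{1,(M/s)^{1/2}\}$ and $\|(X+s)^{-1}\|\le(s+\epsilon)^{-1}$.
\end{proof}

\subsection{Local implementation of dilations}
\begin{lemma}\label{squeeze}
Fix $r>0$ and let $\lambda=e^{-t}$, $t\ge1$. There is a diffeomorphism $\gamma$ of $\RR$, supported in $(-3r,3r)$ and equal to $y\mapsto\lambda y$ on $[-r,r]$, such that
\[
\|L_0U(\gamma)^*\Omega\|\le Ct^2
\]
in the vacuum representation of the Virasoro net. The constant depends only on $r$ and on the central charge $c$.
\end{lemma}
\begin{proof}
Choose even smooth functions $\phi,\psi\ge0$. We take $\phi=1$ on $[-r,r]$ with support in $(-2r,2r)$, and $\psi\ne0$ with support in $2r<|y|<3r$. Define $\gamma(0)=0$ and $\gamma'=e^{-t\phi+c_t\psi}$, where $c_t\ge0$ is fixed by $\gamma(3r)=3r$. Then $c_t$ is bounded in $t$.

Pass to the coordinate $\theta$ and put $\ell=(\log\gamma')'$. We have $\gamma'\le C$ and $|\ell|,|\ell'|\le Ct$. By the transformation law of the stress-energy tensor (see e.g.\ \cite{FH}),
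\[
U(\gamma)L_0U(\gamma)^*=T(g)+c(\gamma)\,,\qquad g=\gamma'\circ\gamma^{-1}\,.
\]
Here $c(\gamma)$ is a constant multiple of $\int\big(\ell'-\frac12\ell^2+\frac12(\gamma'^2-1)\big)d\theta$, so it is $O(t^2)$. Next,
\[
\|T(g)\Omega\|^2=\frac c{12}\sum_{k\ge2}(k^3-k)|\hat g_k|^2\le C\|g'\|_{\dot H^{1/2}}^2\,,\qquad g'=\ell\circ\gamma^{-1}\,.
\]
With $d$ the distance on the circle, the Douglas formula and a change of variables bound the last term by
\[
C\iint\frac{|\ell(\theta_1)-\ell(\theta_2)|^2\,\gamma'(\theta_1)\gamma'(\theta_2)}{d(\gamma(\theta_1),\gamma(\theta_2))^2}\,d\theta_1d\theta_2\,.
\]
The function $\gamma'$ changes by a bounded factor over distances $1/t$. So
\[
d(\gamma(\theta_1),\gamma(\theta_2))\ge C^{-1}\gamma'(\theta_i)\min\{d(\theta_1,\theta_2),1/t\}\,,\qquad i=1,2\,.
\]
Since $|\ell(\theta_1)-\ell(\theta_2)|\le Ct\,d(\theta_1,\theta_2)$, the integrand is at most $Ct^4$.
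\end{proof}

\end{document}
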